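\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\fq}{{\mathbb F}_{q}}
\newcommand{\PG}{{\rm PG}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}
\title{Griesmer codes in every dimension from a bounded number of simplex codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for every prime power $q$ and every positive integer $d$ there is an integer $\sigma$ such that a $q$-ary Griesmer code of dimension $k$ and minimum distance $\sigma q^{k-1}+d$ exists for all $k$. In the construction of Solomon, Stiffler and Belov, the number $\sigma$ has to grow with $k$. For $d\le q^r$ our codes need only $\sigma\le\min\{2r,3\sqrt{(q-1)r}\}-1$, and for $d=q^r\ge3$ we show that this is optimal up to an absolute constant factor. The least possible $\sigma$ is determined exactly for $d\le q$, and for $d\le16$ in the binary case. The codes are explicit and come from signed sums of subspaces of polynomials.
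\end{abstract}

\section{Introduction}

Let $q=p^f$ with $p$ prime. Denote by $n_q(k,D)$ the least length of a linear code over $\fq$ of dimension $k$ and minimum distance $D$. The Griesmer bound \cite{Gri,SS} states that
\[n_q(k,D)\ge g(k,D):=\sum_{i=0}^{k-1}\Big\lceil \frac{D}{q^i}\Big\rceil .\]
A code attaining it is called a Griesmer code. We write $\delta_q(k,D)=n_q(k,D)-g(k,D)$ and $\theta_k=(q^k-1)/(q-1)$. Deciding when $\delta_q(k,D)=0$ is a long-standing open problem, see \cite{Hill}.

Juxtaposing a code with the $[\theta_k,k,q^{k-1}]$ simplex code preserves the Griesmer property, because
\begin{equation}\label{eq-shift}
g(k,\sigma q^{k-1}+d)=\sigma\theta_k+g(k,d).
\end{equation}
So the problem is to find, for each $k$ and each residue $d$, the least number $\sigma$ of simplex codes with $\delta_q(k,\sigma q^{k-1}+d)=0$.

Solomon and Stiffler \cite{SS} obtained Griesmer codes by deleting subspaces from a simplex code. Baumert and McEliece \cite{BM} showed that a suitable $\sigma$ exists for every fixed $k$, and Belov, Logachev and Sandimirov \cite{BLS} found exactly how many simplex codes are needed to carry out the deletion. See \cite{Hill} for the $q$-ary versions. For fixed $q$ and $d$, this number grows like $\sqrt{2(q-1)k}$. A second binary construction in \cite{BLS} gives codes whose distance exceeds a Solomon--Stiffler distance by $1$ or $2$, and Helleseth \cite{Hel81} proved that there are no further binary Griesmer codes with $D\le2^{k-1}$. Other binary families with $D>2^{k-1}$ appear in \cite{HvT,Hel83}. The largest $D$ with $\delta_q(k,D)>0$ is studied in \cite{Mar,KM}.

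For $d\le2$ one can take $\sigma=0$ in every dimension. For $d\ge3$ the sphere-packing bound forbids this. The above results therefore leave open the following case of the problem.

\emph{Question}: For a fixed residue $d\ge3$, does a bounded number of simplex codes suffice in all dimensions?

Let $\sigma_q(d)$ be the least $\sigma\ge0$ such that $\delta_q(k,\sigma q^{k-1}+d)=0$ for all $k\ge1$, and put $\sigma_q(d)=\infty$ if there is none. In this paper we answer the question affirmatively for all $q$ and $d$, by proving that
\[\sigma_q(d)\le\min\big\{2r,\,3\sqrt{(q-1)r}\big\}-1\qquad\text{for } r\ge1,\ d\le q^r .\]
We also prove a lower bound of the same order for $d=q^r$, uniformly in $q$ and $r$. The construction both adds and deletes subspaces. Its basic step raises the dimension by one, costs one coordinate and lowers no weight. The deleted points of different steps can be kept apart, so they are absorbed by the same few simplex codes however many steps are made.

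Section \ref{sec2} collects the tools. Section \ref{sec3} contains the construction and the two bounds. Section \ref{sec4} determines $\sigma_q(d)$ for small residues. Section \ref{sec5} compares our codes with earlier ones, and Section \ref{sec6} concludes.

\section{Preliminaries}\label{sec2}

Let $V_j$ be the space of polynomials in $\fq[x]$ of degree less than $j$, and let $V=V_k$. The points of $\PG(V)$ are the $1$-dimensional subspaces of $V$.

\subsection{Signed Point Systems}

A \emph{system} is a function $K:\PG(V)\to\mathbb Z$. For $0\ne v\in V$ we write $K(v)$ for its value at $\langle v\rangle$. Its size, and its weight at a linear form $y$ on $V$, are
\[|K|=\sum_P K(P),\qquad w_K(y)=\sum_{P:\,y(P)\ne0}K(P).\]
Both are linear in $K$. The indicator $\chi_U$ of a subspace $U$ of dimension $u\ge1$ satisfies
\begin{equation}\label{eq-sub}
|\chi_U|=\theta_u,\qquad w_{\chi_U}(y)=\begin{cases}0,&\text{if } y|_U=0;\\ q^{u-1},&\text{otherwise.}\end{cases}
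\end{equation}
A system $K\ge0$ is the multiset of columns of a matrix. This matrix generates a code of length $|K|$ whose weights are the numbers $w_K(y)$. Every linear code without zero coordinates arises in this way \cite{DS}.

\begin{lem}\label{lem-signed}
Let $d\ge1$ and $\sigma\ge0$ be integers. If $K\ge-\sigma$ and $w_K(y)\ge d$ for all $y\ne0$, then
\[\delta_q(k,\sigma q^{k-1}+d)\le|K|-g(k,d).\]
\end{lem}
\begin{proof}
The system $\sigma\chi_V+K\ge0$ gives a code of length $\sigma\theta_k+|K|$, dimension $k$ and minimum distance at least $\sigma q^{k-1}+d$. Puncture if necessary and apply \eqref{eq-shift}.
\end{proof}

\subsection{The Solomon--Stiffler Construction}

Every $D\ge1$ can be written uniquely as
\begin{equation}\label{eq-exp}
D=sq^{k-1}-\sum_{i=1}^hq^{u_i-1},\qquad s=\lceil D/q^{k-1}\rceil,\quad k>u_1\ge\cdots\ge u_h\ge1,
\end{equation}
where no value occurs more than $q-1$ times among the $u_i$. For $n\ge0$ put
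\[\omega_q(n)=\max\Big\{j\ge0:\ \sum_{i=1}^j\Big\lceil\frac{i}{q-1}\Big\rceil\le n\Big\}.\]
The sum is at least $j$ and at least $j^2/(2(q-1))$. Hence
\begin{equation}\label{eq-omega}
\omega_q(n)\le\min\big\{n,\sqrt{2(q-1)n}\big\}.
\end{equation}
The next lemma is classical. We include its proof because we need the subspaces themselves.

\begin{lem}[\cite{SS,BLS,Hill}]\label{lem-SS}
Let $D$ be as in \eqref{eq-exp}.
\begin{enumerate}
\item[1)] For any subspaces $U_i$ of dimensions $u_i$, the system $K=s\chi_V-\sum_i\chi_{U_i}$ has size $g(k,D)$, and $w_K(y)=D+\sum_{i:\,y|_{U_i}=0}q^{u_i-1}$ for $y\ne0$.
\item[2)] There are distinct monic irreducible polynomials $b_i\ne x$ of degrees $k-u_i$. For $U_i=b_iV_{u_i}$, every point lies in at most $\omega_q(k-1)$ of the $U_i$. In particular, $\delta_q(k,D)=0$ if $s\ge\omega_q(k-1)$.
\end{enumerate}
\end{lem}
\begin{proof}
1). Summing $\lceil D/q^j\rceil=sq^{k-1-j}-\sum_{i:\,u_i>j}q^{u_i-1-j}$ over $0\le j<k$ gives $g(k,D)=s\theta_k-\sum_i\theta_{u_i}$. Now use \eqref{eq-sub}.

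2). There are $q-1$ monic linear polynomials other than $x$. For $j\ge2$, the number $N_j$ of monic irreducible polynomials of degree $j$ satisfies
\[jN_j\ge q^j-\sum_{1\le i\le j/2}q^i\ge(q-1)q^{j-1}\ge(q-1)j.\]
So the $b_i$ exist. A nonzero $v$ lying in $j$ of the $U_i$ is divisible by $j$ of the $b_i$. Thus $k-1\ge\deg v\ge\sum_{i=1}^j\lceil i/(q-1)\rceil$.
\end{proof}

\subsection{Auxiliary Results}

The following two facts are used only for lower bounds. Let $\nu_p$ be the $p$-adic valuation. The first fact was proved by Ward \cite{Ward98} for prime fields, and recently in general.

\begin{lem}[{\cite[Theorem 1.1]{DZ}, \cite[Theorem 1.1]{Zh}}]\label{lem-ward}
All weights of a Griesmer code over $\fq$ with minimum distance $D$ are divisible by $p^{\max\{0,\,\nu_p(D)-f+1\}}$.
\end{lem}

The second is the identity behind the dual transform of a code \cite{DS,Bou}.

\begin{lem}\label{lem-dual}
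Let $k\ge2$ and $0\ne v\in V$. With $y$ running over the nonzero linear forms up to scalars, every system $K$ and every integer $D$ satisfy
\[\sum_{y:\,y(v)\ne0}\big(w_K(y)-D\big)=q^{k-2}\big(K(v)+(q-1)|K|-qD\big).\]
\end{lem}
\begin{proof}
There are $q^{k-1}$ such forms $y$, and $(q-1)q^{k-2}$ of them are nonzero at a given point other than $\langle v\rangle$. So the sum equals $q^{k-1}K(v)+(q-1)q^{k-2}(|K|-K(v))-q^{k-1}D$.
\end{proof}

\section{Griesmer codes from signed sums of subspaces}\label{sec3}

We first show how to raise the dimension of a system without moving away from the Griesmer bound.

\begin{thm}\label{thm-ext}
Let $r\ge1$, $1\le d\le q^r$ and $k\ge\ell\ge r+1$. Let $K_0$ be a system supported on $V_\ell$ with $w_{K_0}(y)\ge d$ whenever $y|_{V_\ell}\ne0$. For $\ell\le j<k$, choose an $(r+2)$-dimensional subspace $R_j\subseteq V_{j+1}$ not contained in $V_j$. Put $W_j=R_j\cap V_j$, and choose hyperplanes $H_{j,\alpha}$ of $R_j$ for $\alpha\in\fq^*$. Define
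\begin{equation}\label{eq-K}
E_j=\chi_{R_j}-\chi_{W_j}-\sum_{\alpha\in\fq^*}\chi_{H_{j,\alpha}},\qquad K=K_0+\sum_{j=\ell}^{k-1}E_j .
\end{equation}
Then
\begin{enumerate}
\item[1)] $|K|-g(k,d)=|K_0|-g(\ell,d)$;
\item[2)] $w_K(y)\ge d$ for all $y\ne0$.
\end{enumerate}
\end{thm}
\begin{proof}
1). The subspace $W_j$ is a hyperplane of $R_j$, so $|E_j|=\theta_{r+2}-q\theta_{r+1}=1$. Also $\lceil d/q^j\rceil=1$ for $j\ge\ell$. Hence $|K|-|K_0|=k-\ell=g(k,d)-g(\ell,d)$.

2). If $y|_{R_j}=0$, then $w_{E_j}(y)=0$. Otherwise, suppose that $y$ vanishes on exactly $z$ of the $q$ listed hyperplanes $W_j$, $H_{j,\alpha}$. By \eqref{eq-sub},
\[w_{E_j}(y)=q^{r+1}-(q-z)q^r=zq^r .\]
So all weights of all $E_j$ are nonnegative. This proves the claim if $y|_{V_\ell}\ne0$.

If $y|_{V_\ell}=0$, then $w_{K_0}(y)=0$. Let $j$ be the least index with $y(x^j)\ne0$, so that $\ell\le j<k$. The kernel of $y$ on $V_{j+1}$ is $V_j$. Thus $y$ vanishes on $W_j$ but not on $R_j$, and $w_K(y)\ge w_{E_j}(y)\ge q^r\ge d$.
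\end{proof}

By Lemma \ref{lem-signed}, it remains to choose the subspaces so that $K$ is bounded below independently of $k$.

\begin{thm}\label{thm-main}
Let $r\ge1$, $1\le d\le q^r$ and $\mu=\min\{q-1,r\}$. Then
\begin{enumerate}
\item[1)] $\sigma_q(d)\le\omega_q(\ell-1)-1+\mu\lfloor\ell/(\ell-r-1)\rfloor$ for every integer $\ell\ge r+2$;
\item[2)] $\sigma_q(d)\le\min\{2r,\ \omega_q(2r)+\mu\}-1$;
\item[3)] $\delta_q(k,\sigma q^{k-1}+d)\le\delta_q(2r+1,d)$ for all $\sigma\ge\mu$ and $k\ge2r+1$.
\end{enumerate}
\end{thm}
\begin{proof}
In 2) and 3) we take $\ell=2r+1$. If $\sigma$ is the bound claimed in 1) or 2), then $\sigma+1\ge\omega_q(\ell-1)$. So Lemma \ref{lem-SS} settles the dimensions $k<\ell$, and we assume $k\ge\ell$.

Let $a_\ell=x^{\ell-r-1}$. For $j>\ell$, let $a_j$ be a monic irreducible polynomial of degree $j-r-1\ge2$. The $a_j$ are pairwise coprime, and none has a root in $\fq^*$. In Theorem \ref{thm-ext}, take
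\[R_j=a_jV_{r+2},\qquad W_j=a_jV_{r+1},\qquad H_{j,\alpha}=a_j(x-\alpha)V_{r+1}.\]
Let $\rho(u)$ be the number of distinct roots of $u$ in $\fq^*$. The system $E_j$ vanishes outside $R_j$, and for $0\ne u\in V_{r+2}$ we have
\begin{equation}\label{eq-E}
E_j(a_ju)=\begin{cases}-\rho(u),&\text{if }\deg u\le r;\\ 1-\rho(u),&\text{if }\deg u=r+1.\end{cases}
\end{equation}
Since $\rho(u)\le\min\{q-1,\deg u\}$, it follows that $E_j\ge-\mu$.

For 1) and 2), let $K_0$ be the system of Lemma \ref{lem-SS}, part 2), for dimension $\ell$ and distance $d$. Here $s=1$. Let $B$ be its set of irreducible polynomials. Then $|K_0|=g(\ell,d)$, $K_0$ vanishes outside $V_\ell$, and
\begin{equation}\label{eq-K0}
K_0(v)=1-|\{b\in B:\ b\mid v\}|\qquad\text{for }0\ne v\in V_\ell .
\end{equation}
In particular $K_0\ge1-\omega_q(\ell-1)$ everywhere. By Theorem \ref{thm-ext} and Lemma \ref{lem-signed}, it suffices to prove $K\ge-\sigma$.

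Fix $0\ne v\in V$, and put $J=\{j:\ell\le j<k,\ v\in R_j\}$ and $e=\max\{\deg v,\ell\}$. Every $j\in J$ satisfies $j\ge e$ and $a_j\mid v$. By coprimality,
\begin{equation}\label{eq-J}
\sum_{j\in J}(j-r-1)\le\deg v\le e .
\end{equation}

1). From \eqref{eq-J} we get $|J|\le e/(e-r-1)\le\ell/(\ell-r-1)$. Since $K(v)\ge1-\omega_q(\ell-1)-\mu|J|$, the bound follows.

2). Suppose first that $|J|\ge2$. The two smallest elements of $J$ contribute at least $(e-r-1)+(e-r)=e+(e-\ell)$ to \eqref{eq-J}. This forces $\deg v=e=\ell$ and $J=\{\ell,\ell+1\}$, and $v$ is a scalar multiple of $a_\ell a_{\ell+1}$. Then $v$ has no root in $\fq^*$, so both values $E_j(v)$ are nonnegative by \eqref{eq-E}. Consequently, for every $v$,
\begin{equation}\label{eq-one}
\sum_jE_j(v)\ge-\mu .
\end{equation}
This gives $K\ge1-\omega_q(2r)-\mu$. To prove $K\ge1-2r$, we distinguish three cases.

$(a)$. If $v\notin V_\ell$, then $K(v)\ge-\mu\ge1-2r$ by \eqref{eq-one}.

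$(b)$. If $v\in V_\ell$ and $J=\emptyset$, then $K(v)\ge1-\deg v\ge1-2r$ by \eqref{eq-K0}.

$(c)$. If $v\in V_\ell$ and $J\ne\emptyset$, then $J=\{j\}$ and $v=a_ju$ with $\deg u\le r-(j-\ell)$. By \eqref{eq-E}, $E_j(v)\ge-\deg u$. For $j=\ell$, at most $\deg u$ members of $B$ divide $v$, because $x\notin B$. Hence $K(v)\ge1-2\deg u\ge1-2r$. For $j>\ell$, at most $\deg u+1$ members of $B$ divide $v$. Hence $K(v)\ge-2\deg u\ge2-2r$.

3). Let $K_0\ge0$ instead be the system of a code of dimension $\ell$, minimum distance $d$ and length $n_q(\ell,d)$. Then $K\ge-\mu$ by \eqref{eq-one}. Apply Theorem \ref{thm-ext} and Lemma \ref{lem-signed}.
\end{proof}

\begin{cor}\label{cor-upper}
For $r\ge1$ and $1\le d\le q^r$ we have $\sigma_q(d)\le\min\{2r,3\sqrt{(q-1)r}\}-1$. For fixed $q$ we also have $\sigma_q(d)\le\sqrt{2(q-1)r}+O(r^{1/4})$.
\end{cor}
\begin{proof}
The first bound follows from part 2) of Theorem \ref{thm-main}, inequality \eqref{eq-omega} and $\mu\le\sqrt{(q-1)r}$. For the second, take $\ell=r+1+\lceil r^{3/4}\rceil$ in part 1).
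\end{proof}

\begin{remark}\label{rem-zero}
The $[k,k,1]$ and $[k+1,k,2]$ codes show that $\sigma_q(1)=\sigma_q(2)=0$. For fixed $d\ge3$, the difference $g(k,d)-k$ is bounded, whereas an $[n,k,d]$ code satisfies $q^{n-k}>n$ by the sphere-packing bound. Thus $\delta_q(k,d)\to\infty$ as $k\to\infty$, and $\sigma_q(d)\ge1$. In contrast, part 3) of Theorem \ref{thm-main} shows that $\delta_2(k,2^{k-1}+d)$ is bounded in $k$ for every $d$.
\end{remark}

The multiple of $q^{k-1}$ can be replaced by any sufficiently divisible Solomon--Stiffler distance.

\begin{cor}\label{cor-SS}
Let $D$ be as in \eqref{eq-exp} with $h\ge1$, and suppose that the subspaces in part 1) of Lemma \ref{lem-SS} can be chosen with $K\ge0$. Then $\delta_q(k,\sigma q^{k-1}+D+d)=0$ for all $1\le d\le q^{u_h-1}$ and $\sigma\ge\sigma_q(d)$.
\end{cor}
\begin{proof}
Put $u=u_h$. Place in $U_h$ the system of a $u$-dimensional Griesmer code with minimum distance $\sigma q^{u-1}+d$, and subtract $\sigma\chi_{U_h}$. The result $K'\ge-\sigma$ has size $g(u,d)$. If $y|_{U_h}\ne0$, then $w_{K'}(y)\ge d$. If $y\ne0$ and $y|_{U_h}=0$, then $w_{K'}(y)=0$ and $w_K(y)\ge D+q^{u-1}$. So $w_{K+K'}(y)\ge D+d$ for all $y\ne0$.

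For $i<u$ we have $q^i\mid D$. For $u\le i<k$, the least nonnegative residue of $-D$ modulo $q^i$ is at least $q^{u-1}\ge d$, so $\lceil(D+d)/q^i\rceil=\lceil D/q^i\rceil$. Hence $g(k,D+d)=g(k,D)+g(u,d)=|K+K'|$, and Lemma \ref{lem-signed} applies.
\end{proof}

Next we show that the dependence on $r$ in Corollary \ref{cor-upper} is necessary. We apply the counting argument of Ward's divisible code bound \cite{Ward92} to the dual transform.

\begin{thm}\label{thm-lower}
Let $q^r\ge3$, $\sigma=\sigma_q(q^r)$ and $\lambda=\min\{r,\sqrt{(q-1)r}\}$. Then
\begin{equation}\label{eq-lower}
r<(\sigma+2)\Big(\frac{\sigma+1}{q-1}+3\Big).
\end{equation}
Consequently $\lambda/12<\sigma_q(q^r)<3\lambda$. For fixed $q$ and $r\to\infty$,
\[(1-o(1))\sqrt{(q-1)r}\le\sigma_q(q^r)\le(1+o(1))\sqrt{2(q-1)r}.\]
\end{thm}
\begin{proof}
Put
\[s=\sigma+1,\qquad t=\lfloor s/(q-1)\rfloor+1,\qquad h=(q-1)t,\qquad k=r+t+1 .\]
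Then $s<h<q^t$. Let $K\ge0$ be the system of a $k$-dimensional Griesmer code with minimum distance $D=\sigma q^{k-1}+q^r$. Its size is $\sigma\theta_k+\theta_{r+1}+t$, so $(q-1)|K|-qD=h-s$. The Griesmer bound for the subcode of forms vanishing at $v$ gives $|K|-K(v)\ge g(k-1,D)$, that is, $K(v)\le s$.

By Lemma \ref{lem-ward}, the numbers $c(y)=(w_K(y)-D)/q^{r-1}$ are integers. For $v\in V$ let $\varphi(v)=\sum_{y:\,y(v)\ne0}c(y)$, with $y$ taken up to scalars. Then $\varphi(0)=0$. For $v\ne0$, Lemma \ref{lem-dual} gives
\[\varphi(v)=q^t\big(K(v)+h-s\big)\in\{jq^t:\ h-s\le j\le h\}.\]
Therefore
\begin{equation}\label{eq-sum}
\sum_{v\in V}\ \prod_{j=h-s}^{h}\big(jq^t-\varphi(v)\big)=q^{t(s+1)}\prod_{j=h-s}^hj\ \ne0 .
\end{equation}
After expanding $\varphi$, the summand is an integer combination of products of at most $s+1$ indicators of conditions $y(v)\ne0$. Each such product is constant on the cosets of a subspace of codimension at most $s+1$. So the left side of \eqref{eq-sum} has valuation at least $f(k-s-1)$.

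On the right side, choose $j_0\in[h-s,h]$ with the largest valuation. Then $\nu_p(j_0)<ft$, and $\nu_p(j)\le\nu_p(j-j_0)$ for the other $j$. The product of these $s$ differences divides $s!$. Hence $\nu_p(\prod_jj)<ft+s\le f(t+s)$. Comparing the two sides, we obtain
\[k-s-1<t(s+1)+t+s .\]
Thus $r<(s+1)(t+2)$, which implies \eqref{eq-lower}.

If $\sigma+2\le q-1$, then \eqref{eq-lower} gives $r<4(\sigma+2)$. Otherwise it gives $r<4(\sigma+2)^2/(q-1)$. In both cases $\sigma+2>\lambda/4$, and $3\sigma\ge\sigma+2$ by Remark \ref{rem-zero}. The asymptotic lower bound is immediate from \eqref{eq-lower}. The upper bounds are given by Corollary \ref{cor-upper}.
\end{proof}

\section{Explicit families with a single simplex code}\label{sec4}

For small residues the value of $\sigma_q(d)$ can be found exactly.

\begin{thm}\label{thm-q}
For all $q$, all $k\ge1$ and $1\le d\le q$, there is a
\[\big[\theta_k+k+d-1,\ k,\ q^{k-1}+d\big]\]
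Griesmer code over $\fq$. Moreover, $\sigma_q(d)=1$ for $3\le d\le q$.
\end{thm}
\begin{proof}
Part 2) of Theorem \ref{thm-main} with $r=1$ gives $\sigma_q(d)\le1$. Use \eqref{eq-shift}, the equality $g(k,d)=k+d-1$, and Remark \ref{rem-zero}.
\end{proof}

\begin{remark}
These are the parameters of a simplex code juxtaposed with a $[k+d-1,k,d]$ MDS code. For $d\ge3$ and $k\ge q$, no such MDS code exists.
\end{remark}

\begin{example}
Let $q=d=3$. Then $\ell=3$ and $B=\{x-1,x+1\}$, and we may take $a_3=x$ and $a_4=x^2+1$. For $k=5$ we obtain a ternary $[128,5,84]$ code. Two further steps give $[372,6,246]$ and $[1102,7,732]$ codes. For $k=7$, the Solomon--Stiffler construction reaches the distance $3^6\sigma+3$ only for $\sigma\ge3$.
\end{example}

\begin{thm}\label{thm-2}
We have $\sigma_2(d)=1$ for $3\le d\le16$, whereas $\sigma_2(32)\ge2$.
\end{thm}
\begin{proof}
Let $3\le d\le 16$, $r=\lceil\log_2d\rceil\in\{2,3,4\}$ and $\ell=r+1$. Since $\omega_2(4)=2$, Lemma \ref{lem-SS} settles $k<\ell$. Assume $k\ge\ell$, and consider the polynomials
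\begin{gather*}
b_2=x^2,\qquad b_3=x^3+x+1,\qquad b_4=x^4+x+1,\\
c_1=x+1,\qquad c_2=x^2+x+1,\qquad c_3=x^3+x^2+1,\qquad c_4=x^4+x^3+1,
\end{gather*}
together with an irreducible $c_i$ of each degree $i\ge5$. They are pairwise coprime. Write $2^r-d=\sum_{i\in I}2^{r-i}$ with $I\subseteq\{2,\ldots,r\}$, and put
\[K_0=\chi_{V_\ell}-\sum_{i\in I}\chi_{b_iV_{\ell-i}}.\]
By part 1) of Lemma \ref{lem-SS}, $K_0$ has size $g(\ell,d)$ and satisfies the hypothesis of Theorem \ref{thm-ext}.

For $\ell\le j<k$, let $P_j=c_{j-r}V_r\subseteq V_j$, and let $z_j$ be a polynomial of degree $j$, with $z_5=c_2c_3$. Choose an $(r+1)$-dimensional $W_j$ with $P_j\subseteq W_j\subseteq V_j$, and put $R_j=W_j+\langle z_j\rangle$. Exactly three hyperplanes of $R_j$ contain $P_j$. Two of them are $W_j$ and $P_j+\langle z_j\rangle$, and we let $H_{j,1}$ be the third. Then $E_j$ equals $1$ on $z_j+P_j$, equals $-1$ on $P_j\setminus\{0\}$, and vanishes elsewhere.

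We claim that the system $K$ of \eqref{eq-K} satisfies $K\ge-1$. Let $0\ne v\in V$ have degree $e$.

$(a)$. Suppose $e\le r$. Any three of the polynomials $b_i$, $c_i$ have total degree at least $5$, so at most two divide $v$. Thus $K(v)\ge1-2=-1$.

$(b)$. Suppose $e\ge r+1$, so that $K_0(v)=0$. If $v\in P_j$, then $j\ge e+1$. If $v$ lies in two of the $P_j$, then $(e+1-r)+(e+2-r)\le e$. This forces $r=4$, $e=5$ and $v=c_2c_3=z_5$. This point lies in exactly two of the $P_j$, and $E_5(v)=1$. So $K(v)\ge-1$ in all cases.

Theorem \ref{thm-ext}, Lemma \ref{lem-signed} and Remark \ref{rem-zero} now give $\sigma_2(d)=1$.

Finally, if $\sigma_2(32)\le1$, then there is a binary $[577,9,288]$ Griesmer code. Let $K$ be its system. By Lemma \ref{lem-ward}, the numbers $(w_K(y)-288)/32$, for $y\ne0$, are nonnegative integers. Their sum is $(256\cdot577-511\cdot288)/32=17$. Take each $y$ as a column with this multiplicity. By Lemma \ref{lem-dual}, the codeword given by $v\ne0$ has weight $4(K(v)+1)>0$. We get a doubly even, hence self-orthogonal, $[17,9]$ code. This is impossible, since $9>17/2$.
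\end{proof}

\begin{example}
For every $k\ge5$ there is a binary $[2^k+k+25,\ k,\ 2^{k-1}+16]$ Griesmer code. For $k=9$ and $k=10$ the parameters are $[546,9,272]$ and $[1059,10,528]$.
\end{example}

\section{A comparison with earlier constructions}\label{sec5}

Table \ref{tab} lists values of $\sigma$ that suffice for $\delta_q(k,\sigma q^{k-1}+d)=0$. We comment on the closest results.

\begin{itemize}
\item The subspaces in Lemma \ref{lem-SS} can be chosen with $K\ge0$ if and only if Belov's condition $\sum_{i=1}^{\min\{s+1,h\}}u_i\le sk$ holds \cite{BLS,Hill}. Take $D=\sigma q^{k-1}+d$ with $d\le q^r$ and $(q-1)(k-r-1)\ge\sigma+2$. Then the condition reads $\sigma\ge\omega_q(k-1)-1$. For fixed $\sigma$ and $d$ it fails for all large $k$, so all but finitely many codes in each of our families lie outside this construction.
\item The second construction of \cite{BLS} increases a binary Solomon--Stiffler distance by $1$ or $2$. Corollary \ref{cor-SS} extends this to every field and every increment $d\le q^{u_h-1}$, at the price of $\sigma_q(d)$ simplex codes.
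\item The family of \cite{HvT} has $\sigma=1$, but its residues grow with $k$. It is generalized in \cite{Hel83}. To our knowledge, neither paper gives a fixed residue $d\ge3$ with $\sigma$ independent of $k$. Individual parameters of small dimension are known; for example, $n_2(k,D)$ is known for $k\le8$ \cite{BJV}.
\item For $q=2$, adding $E_j$ exchanges a projective subspace for an affine subspace. This is the switching operation used to build divisible point sets, see \cite{HKK}. Theorem \ref{thm-ext} applies such a step once in each dimension of a flag, in order to control the minimum distance.
\end{itemize}

\begin{table}[!htb]\footnotesize
\caption{Griesmer codes with minimum distance $\sigma q^{k-1}+d$}\label{tab}
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline $q$ & $d$ & $k$ & Sufficient $\sigma$ & Source\\ \hline\hline
any & $d\le2$ & all & $0$ & trivial codes\\ \hline
any & $d\le q$ & $k\le q+2-d$ & $0$ & Reed--Solomon codes\\ \hline
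any & any & $k\ge2$ & $\omega_q(k-1)-1$ & \cite{SS,BLS,Hill}\\ \hline
$2$ & $2^{k-3}-15\le d\le2^{k-3}-8$ & $k\ge7$ & $1$ & \cite{HvT}\\ \hline
any & $d\le q^r$ & all & $\min\{2r,\lfloor3\sqrt{(q-1)r}\rfloor\}-1$ & Corollary \ref{cor-upper}\\ \hline
any & $d\le q$ & all & $1$ & Theorem \ref{thm-q}\\ \hline
$2$ & $d\le16$ & all & $1$ & Theorem \ref{thm-2}\\ \hline
\end{tabular}
\end{table}

\section{Concluding remarks}\label{sec6}

We have proved the following.
\begin{itemize}
\item Over every finite field and for every residue $d$, a number of simplex codes that does not depend on the dimension suffices to attain the Griesmer bound.
\item For $q^r\ge3$, the maximum of $\sigma_q(d)$ over $d\le q^r$ equals $\min\{r,\sqrt{qr}\}$ up to absolute constant factors.
\item Exactly one simplex code is needed for $3\le d\le q$, and for $3\le d\le16$ when $q=2$.
\end{itemize}

These results settle the question of the Introduction, but not the general problem of deciding when $\delta_q(k,D)=0$. The exact value of $\sigma_q(d)$ for larger $d$ also remains open. Our lower bound treats only $d=q^r$ and uses one particular dimension. We do not know whether fewer simplex codes suffice when $k$ is very large compared with $d$.

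\end{document}
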